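# A short proof of the quantum–classical correspondence for graph Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar proved that the half-wave group of a graph Laplacian moves coherent states along geodesics, with error $O(h)$ in expectation values, both in the continuum and on a random sample. We give short proofs of both statements. The main observation is that, on a coherent state, the square root of the graph Laplacian can be replaced by a cubic polynomial. After that, one commutator computation suffices. The results hold on every bounded time interval, and the sampled version needs fewer points than before.

## 1. Statements

### Setting

Let $M\subset\mathbb R^d$ be a smooth compact $n$-dimensional submanifold without boundary, with induced metric $g$ and a smooth probability density $p>0$. Integrals over $M$, the norm $\|\cdot\|$ and the inner product $\langle\cdot,\cdot\rangle$ refer to Riemannian volume.

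Let $k:[0,\infty)\to[0,\infty)$ be bounded, bounded away from zero near $0$, and smooth on $(0,\infty)$. Assume that $k$ and all its derivatives decrease rapidly at infinity, and that
$$k^{(j)}(s)=O(s^{-j-1/4})\quad\text{as }s\to0,\quad\text{for each }j. \tag{K}$$
Condition (K) is automatic when $k$ is smooth at $0$. It is also necessary for Theorem 1(a), as we show in §6, so no valid case of that theorem is lost.

Put $\kappa(z)=k(|z|^2)$ on $\mathbb R^n$, $c_0=\int\kappa$ and $c_2=\int z_1^2\kappa$. Let $k_\epsilon(x,y)=\epsilon^{-n/2}k(|x-y|_{\mathbb R^d}^2/\epsilon)$, and fix $\lambda\ge0$. Define
$$Kf(x)=\int_Mk_\epsilon(x,y)f(y)\,dy,\qquad q=(Kp)^{-\lambda},\qquad w=pq,$$
$$Af=\frac{K(wf)}{Kw},\qquad L=\frac{2c_0}{c_2\epsilon}(I-A),\qquad U^t=e^{-it\sqrt L}.$$
Thus $L$ is the graph Laplacian $\Delta_{\lambda,\epsilon}$ of [K]. The Markov operator $A$ is a self-adjoint contraction on $L^2(\rho\,dx)$, where $\rho=w\,Kw$. On that space $L\ge0$ and $U^t$ is unitary.

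For independent samples $X_1,\dots,X_N$ with density $p$, define
$$K_Nf(x)=\frac1N\sum_jk_\epsilon(x,X_j)f(X_j),\qquad q_N=(K_N1)^{-\lambda},\qquad A_Nf=\frac{K_N(q_Nf)}{K_Nq_N}.$$
We regard $A_N$ as a stochastic matrix acting on functions restricted to the sample. It is self-adjoint for the weights $q_NK_Nq_N$. Define $L_N$ and $U_N^t$ from $A_N$ as above.

Fix $z_0=(x_0,\xi_0)\in T^*M$ with $\xi_0\ne0$. Let $\Gamma^t$ be the Hamiltonian flow of $|\xi|=|\xi|_g$, which is the unit-speed geodesic flow. Let $x_t$ be the base point of $\Gamma^tz_0$.

A *coherent state* at $z_0$ is $\psi=e^{i\varphi/h}/\|e^{i\varphi/h}\|$, where $\varphi$ is smooth and
$$\varphi(x_0)=0,\qquad d\varphi(x_0)=\xi_0,\qquad \operatorname{Im}\varphi(x)\ge c\operatorname{dist}(x,x_0)^2,\quad c>0.$$
If the phase is given only near $x_0$, multiply $e^{i\varphi/h}$ by a cutoff equal to $1$ near $x_0$.

Fix $T>0$. Constants never depend on $h$, $\epsilon$, $N$ or $t\in[-T,T]$. Symbols and operators may depend on $h,\epsilon,t$, provided they remain bounded in their class.

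**Theorem 1.** *Let $0<h\le1$ and $0<\epsilon\le h^3$.*

*(a) The operator $H=h^2L$ belongs to the semiclassical class $\Psi^2$. On every compact subset of $T^*M$, its symbol is $|\xi|^2+O(h)$ in $C^\infty$.*

*(b) For $a\in S^0$ and $|t|\le T$,*
$$\langle U^{-t}\operatorname{Op}_h(a)U^t\psi,\psi\rangle=a(\Gamma^tz_0)+O(h).$$
*More precisely, let $\chi\in C_c^\infty(T^*M\setminus0)$ be a real function of $|\xi|$ equal to $1$ near $z_0$, and put $a_t=(\chi a)\circ\Gamma^t$. Then*
$$U^{-t}\operatorname{Op}_h(a)U^t\psi=\operatorname{Op}_h(a_t)\psi+O_{L^2}(h). \tag{1}$$

**Theorem 2.** *For $u\in C^\infty(M)$ there are $C,h_0>0$ with the following property. Suppose that $h\le h_0$, $\epsilon\le h^3$, $|t|\le T$ and*
$$\Lambda:=Nh^4\epsilon^{3n/2+2}\ge C\log(1/\epsilon).$$
*Then, with probability at least $1-e^{-\Lambda/C}$,*
$$\left|\frac{\sum_ju(X_j)\,|U_N^t\psi(X_j)|^2}{\sum_j|U_N^t\psi(X_j)|^2}-u(x_t)\right|\le Ch.$$

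### Previous work and what is new

Both correspondences are due to Kumar [K, Introduction and Theorems 3, 5, 9], for $\epsilon=h^{2+\alpha}$ with $\alpha\ge1$ and for times up to the injectivity radius at $x_0$. The companion papers [KS1, KS2] quote them from [K], and I know of no other proof.

The proof of Theorem 1 in [K] has five stages:

1. It compares the kernel with one built from geodesic distance.
2. It analyses coherent states by the FBI transform and complex stationary phase.
3. It inserts a spectral projector.
4. It applies the Helffer–Sjöstrand calculus to the projector and to the square root.
5. It applies an Egorov theorem proved by an all-orders construction.

Here one exact formula replaces stage 1 (§2), and a rescaling replaces stage 2 (§3). The main simplification is in §4, where the scalar inequality (4) and one commutator replace stages 3–5. We never need to show that a non-polynomial function of $H$ is pseudodifferential.

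For the sampled theorem, [K] also uses a pointwise description of the propagated state, square roots of M-matrices and M-operators, and time splitting. We replace these by one application of $A$ and Duhamel's formula.

The statements also improve. The time $T$ is arbitrary, and the exponent $\Lambda$ exceeds Kumar's exponent $Nh^{2n+4}\epsilon^{5n/2+4}$ by the factor $h^{-2n}\epsilon^{-n-2}$.

Several ingredients are borrowed.

- The change of frequency variable in §2 is Kuranishi's trick. Lebeau and Michel [LM, §2] factor the squared distance in the same way for the ball walk.
- The rescaling in §3 is standard for coherent states [CR].
- Expanding a dispersion relation about the mean energy is familiar from the physics of wave packets [R].
- Step 2 of §4 is the usual first-order argument for Egorov's theorem.
- In §5, the use of Bernstein's inequality follows [HAL]. The binomial series and the telescoping of powers appear in [K, §6.1].

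### Tools

We use the spectral theorem, the inequalities of Bernstein and Hoeffding, and the following basic rules of the semiclassical calculus [Z, Chapters 4, 9, 14]. As usual, $S^m$ is defined by $|\partial_x^{\beta'}\partial_\xi^\beta a|\le C_{\beta\beta'}\langle\xi\rangle^{m-|\beta|}$. We abbreviate $\operatorname{Op}_h$ to $\operatorname{Op}$.

- **(P1)** An operator is in $\Psi^m$ exactly when its kernel is $O(h^\infty)$ in $C^\infty$ away from the diagonal and, modulo such errors, has the local form $(2\pi h)^{-n}\int e^{i(x-y)\cdot\xi/h}c(x,y,\xi)\,d\xi$ with $c\in S^m$. Its principal symbol is $c(x,x,\xi)$ modulo $hS^{m-1}$. One can choose $c$ independent of $y$.
- **(P2)** If $B\in\Psi^m$ and $B'\in\Psi^{m'}$ have principal symbols $b$ and $b'$, then $BB'-\operatorname{Op}(bb')\in h\Psi^{m+m'-1}$ and $\frac ih[B,B']-\operatorname{Op}(\{b,b'\})\in h\Psi^{m+m'-2}$.
- **(P3)** Operators in $\Psi^0$ are uniformly bounded on $L^2$. Operators in $\Psi^m$ are continuous on $C^\infty(M)$, with bounds polynomial in $1/h$.
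- **(P4)** If every derivative of $r(y,\eta)$ is $O(\langle(y,\eta)\rangle^m)$ for one fixed $m$, then $r(y,D_y)$ is continuous on the Schwartz space $\mathscr S(\mathbb R^n)$.

All these bounds are uniform over bounded families of symbols. No result of [K] is used.

## 2. Proof of Theorem 1(a)

**Lemma 3.** *Let $P=\frac2{c_2\epsilon}(c_0-K)$ and $\sigma=\sqrt\epsilon/h$. Uniformly for $\sqrt\epsilon\le h\le1$, the operator $h^2P$ is in $\Psi^2$. Its principal symbol is $|\xi|^2+O(\sigma^2)$ in $C^\infty$ on compact sets.*

*Proof.* Away from the diagonal, $k_\epsilon=O(\epsilon^\infty)$ in $C^\infty$. So it suffices to work in a small convex chart $\iota:\Omega\to M\subset\mathbb R^d$.

We have $\iota(x)-\iota(y)=B(x,y)(x-y)$, where $B=\int_0^1D\iota(y+s(x-y))\,ds$ is injective. The matrix $Z=(B^\top B)^{1/2}$ is therefore smooth and positive definite, and
$$|\iota(x)-\iota(y)|=|Z(x,y)(x-y)|,\qquad Z(x,x)=g(x)^{1/2}.$$
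Fourier inversion and a linear change of the frequency variable show that the kernel of $K$, with respect to Lebesgue measure, is exactly
$$(2\pi h)^{-n}\int e^{i(x-y)\cdot\xi/h}\,\hat\kappa(\sigma Z^{-1}\xi)\,J(x,y)\,d\xi,\qquad J=\frac{\sqrt{\det g(y)}}{\det Z(x,y)}.$$
Since $J(x,x)=1$, replacing $\hat\kappa$ by the constant $\hat\kappa(0)=c_0$ gives the kernel of $c_0I$. Hence $h^2P$ has amplitude $J\,\omega_\sigma(Z^{-1}\xi)$, where
$$\omega_\sigma(\eta)=\frac{2}{c_2\sigma^2}\bigl(\hat\kappa(0)-\hat\kappa(\sigma\eta)\bigr).$$

If $k$ is smooth at $0$, then $\hat\kappa$ is Schwartz. In general $\hat\kappa\in S^0$, because (K) gives $\partial^{\beta'}(z^\beta\kappa)\in L^1$ whenever $|\beta'|\le|\beta|$.

Now $\omega_\sigma$ and its gradient vanish at $0$, and
$$\partial_j\partial_l\omega_\sigma(\eta)=-\frac2{c_2}(\partial_j\partial_l\hat\kappa)(\sigma\eta).$$
The right side is bounded in $S^0$, since $\sigma\langle\sigma\eta\rangle^{-1}\le\langle\eta\rangle^{-1}$ for $\sigma\le1$. By evenness it equals $2\delta_{jl}+O(\sigma^2)$ in $C^\infty$ on compact sets. Thus $\omega_\sigma$ is bounded in $S^2$ and equals $|\eta|^2+O(\sigma^2)$ in $C^\infty$ on compact sets. Apply (P1). ∎

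Taking $h=1$ in Lemma 3 shows that $P$ is continuous on $C^\infty(M)$, uniformly in $\epsilon$. Therefore $Kf=c_0f+O(\epsilon)$ in $C^\infty$ whenever $f$ is bounded in $C^\infty$. Also $K1\ge c>0$, because $k$ is bounded below near $0$.

It follows in turn that $Kp$, $q$, $w$, $Kw$ and $\rho$ are bounded in $C^\infty$ and bounded away from zero. In particular, the norms of $L^2(\rho\,dx)$ and $L^2(dx)$ are uniformly equivalent.

Finally, the definitions give
$$Hf=\frac{c_0}{Kw}\Bigl(h^2P(wf)-h^2(Pw)f\Bigr).$$
Here $c_0w/Kw=1+O(\epsilon)$ and $h^2Pw=O(h^2)$ in $C^\infty$. Since $\epsilon\le h^3$ means $\sigma^2\le h$, Lemma 3 gives Theorem 1(a). ∎

## 3. Wave packets

Fix a coordinate ball centred at $x_0$ and a cutoff $\theta$ supported in it, with $\theta=1$ near $0$. For $F\in\mathscr S(\mathbb R^n)$ put
$$WF(x)=h^{-n/4}\,\theta(x)\,e^{i\xi_0\cdot x/h}F(x/\sqrt h).$$
A *packet* is a family $f=WF+O_{C^\infty}(h^\infty)$ with $F$ bounded in $\mathscr S$. Packets satisfy $\|f\|\le C$ and $\|f\|_\infty\le Ch^{-n/4}$.

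The coherent state $\psi$ is a packet. To see this, write $\varphi(x)=\xi_0\cdot x+x\cdot S(x)x$ with a smooth matrix $S$, and put
$$G_r(y)=\theta(ry)\,e^{iy\cdot S(ry)y}.$$
The exponential has modulus at most $e^{-c|y|^2}$. So $G_r$ and $\partial_rG_r$ are bounded in $\mathscr S$ for $0\le r\le1$. Therefore
$$\psi=c_h\,WG_{\sqrt h}+O_{C^\infty}(h^\infty),\qquad c_h\asymp1,\qquad G_{\sqrt h}=G_0+O_{\mathscr S}(\sqrt h). \tag{2}$$
Note that the Gaussian $G_0$ is even.

**Lemma 4.** *Let $B\in\Psi^m$, $m\ge0$, have principal symbol $b$, and let $f$ be a packet.*

*(i) Both $Bf$ and $h^{-1/2}(B-b(z_0))f$ are packets.*

*(ii) If $b$ and $db$ vanish at $z_0$, then $\|Bf\|=O(h)$.*

*(iii) $\langle B\psi,\psi\rangle=b(z_0)+O(h)$.*

*Proof.* Let $\ell=db(z_0)$, regarded as a linear function of $(y,\eta)\in\mathbb R^{2n}$. We claim that
$$B\,WF=W\Bigl(b(z_0)F+\sqrt h\,\ell(y,D_y)F+O_{\mathscr S}(h)\Bigr)+O_{C^\infty}(h^\infty). \tag{3}$$

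For Schwartz profiles, inserting or removing a cutoff equal to $1$ near $0$ costs $O(h^\infty)$. By (P1) we may therefore work on $\mathbb R^n$, drop $\theta$, and take $B=\tilde b(x,hD)$. Here $\tilde b\in S^m$, and $\tilde b=b+O(h)$ in $C^\infty$ near $z_0$.

The substitution $x=\sqrt h\,y$ gives the exact identity
$$B\,WF=W\bigl(\tilde b(\sqrt h\,y,\ \xi_0+\sqrt h\,D_y)F\bigr).$$
By Taylor's formula,
$$\tilde b(\sqrt h\,y,\ \xi_0+\sqrt h\,\eta)=b(z_0)+\sqrt h\,\ell(y,\eta)+h\,r(y,\eta),$$
where every derivative of $r$ is $O(\langle(y,\eta)\rangle^{m+2})$. Now (P4) gives (3).

Statements (i) and (ii) follow from (3), since by (P3) the operator $B$ preserves $O_{C^\infty}(h^\infty)$ errors. For (iii), combine (2) and (3) and freeze the volume density at $0$:
$$\langle(B-b(z_0))\psi,\psi\rangle=\sqrt h\;c_h^2\sqrt{\det g(0)}\int\bigl(\ell(y,D_y)G_0\bigr)\,\overline{G_0}\,dy+O(h).$$
The integrand is odd, so the integral vanishes. ∎

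## 4. Proof of Theorem 1(b)

**Step 1: replace the square root by a cubic.** Let $E=|\xi_0|^2>0$, and let $\tau$ be the Taylor polynomial of degree three of $\sqrt s$ at $s=E$. Then
$$|\sqrt s-\tau(s)|\le C(s-E)^4\qquad\text{for all }s\ge0. \tag{4}$$
Near $E$ this is Taylor's theorem. Away from $E$ it holds because the left side is $O(1+s^3)$.

Put $V^t=e^{-it\tau(H)/h}$. Like $U^t=e^{-it\sqrt H/h}$, it is unitary on $L^2(\rho\,dx)$, and hence uniformly bounded on $L^2$.

Let $f$ be a packet. The symbol of $H$ at $z_0$ is $E+O(h)$. By Lemma 4(i), the operator $h^{-1/2}(H-E)$ therefore maps packets to packets, and so $\|(H-E)^4f\|=O(h^2)$. The spectral theorem and (4) give
$$\|U^tf-V^tf\|\le\frac{C|t|}{h}\,\|(H-E)^4f\|=O(h). \tag{5}$$

**Step 2: one commutator.** By Theorem 1(a) and (P2), the polynomial $\tau(H)$ is in $\Psi^6$. Its symbol is $\tau(|\xi|^2)+O(h)$ in $C^\infty$ on compact sets.

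Let $\Phi^t$ be the Hamiltonian flow of $\tau(|\xi|^2)$. It preserves $|\xi|$, so it is complete. For $b$ bounded in $C_c^\infty(T^*M)$, put $b_s=b\circ\Phi^s$. Then $\partial_sb_s=\{\tau(|\xi|^2),b_s\}$, and the $b_s$ are supported in a fixed compact set. By (P2) and (P3),
$$\frac d{ds}\,V^{-s}\operatorname{Op}(b_{t-s})V^s=V^{-s}\Bigl(\frac ih[\tau(H),\operatorname{Op}(b_{t-s})]-\operatorname{Op}\bigl(\{\tau(|\xi|^2),b_{t-s}\}\bigr)\Bigr)V^s=O_{L^2\to L^2}(h).$$
Integrating from $0$ to $t$ gives
$$\operatorname{Op}(b)V^t=V^t\operatorname{Op}(b\circ\Phi^t)+O_{L^2\to L^2}(h). \tag{6}$$

Off the zero section, $\Phi^t$ is the geodesic flow run at speed $2|\xi|\tau'(|\xi|^2)$. Near $z_0$ this speed is $1+O(\,||\xi|^2-E|^3)$. Hence $(\chi a)\circ\Phi^t$ and $a_t$ have the same value and the same differential at $z_0$.

**Step 3: combine.** Write $\approx$ for equality up to $O_{L^2}(h)$. Then
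$$
\begin{aligned}
\operatorname{Op}(a)U^t\psi
&\approx\operatorname{Op}(a)V^t\psi&&\text{by (5)}\\
&\approx\operatorname{Op}(a)V^t\operatorname{Op}(\chi)\psi&&\text{by Lemma 4(ii)}\\
&\approx\operatorname{Op}(\chi a)V^t\psi&&\text{by (6), }\chi\circ\Phi^t=\chi\text{, and (P2)}\\
&\approx V^t\operatorname{Op}\bigl((\chi a)\circ\Phi^t\bigr)\psi&&\text{by (6)}\\
&\approx V^t\operatorname{Op}(a_t)\psi&&\text{by Lemma 4(ii)}\\
&\approx U^t\operatorname{Op}(a_t)\psi&&\text{by Lemma 4(i) and (5).}
\end{aligned}
$$
Applying $U^{-t}$ gives (1). Pairing (1) with $\psi$ and using Lemma 4(iii) gives $a_t(z_0)+O(h)=a(\Gamma^tz_0)+O(h)$. ∎

## 5. Proof of Theorem 2

Write $\|f\|_N^2=N^{-1}\sum_j|f(X_j)|^2$ and $\tilde u=u-u(x_t)$. We take $h_0$ small throughout.

**Step 1: the continuum mean.** The function $a=\tilde u\,p/\rho$ is bounded in $C^\infty(M)$ and vanishes at $x_t$. Unitarity on $L^2(\rho\,dx)$, (1) and Lemma 4(iii) give
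$$\int\tilde u\,|U^t\psi|^2p\,dx=\langle\rho\,U^{-t}aU^t\psi,\psi\rangle=\langle\rho\operatorname{Op}(a_t)\psi,\psi\rangle+O(h)=O(h). \tag{7}$$
Unitarity also gives $\int|U^t\psi|^2p\,dx\asymp1$.

**Step 2: average once.** Concentration inequalities require a sup-norm bound. We obtain one by replacing $U^s\psi$ with
$$f_s=AU^s\psi=U^sA\psi.$$
This changes little, because
$$\psi-A\psi=h\zeta,\qquad\text{where }\ \zeta=\frac{c_2\epsilon}{2c_0h^3}H\psi\ \text{ is a packet.}$$
By Jensen's inequality, $|Af|^2\le A|f|^2\le C\epsilon^{-n/2}\|f\|^2$ for every $f\in L^2$. Hence
$$\|f_s\|_\infty\le R:=C\epsilon^{-n/4}.$$

On $[-1,1]$ we have the binomial series $\sqrt{1-z}=1-\sum_{m\ge1}\pi_mz^m$, with $0<\pi_m\le m^{-3/2}$. Therefore
$$\sqrt L=\Bigl(\frac{2c_0}{c_2\epsilon}\Bigr)^{1/2}\Bigl(I-\sum_{m\ge1}\pi_mA^m\Bigr), \tag{8}$$
and likewise for $L_N$. Since $A$ contracts the sup norm, it follows that $\|\partial_sf_s\|_\infty\le CR\epsilon^{-1/2}$.

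**Step 3: the good event.** Put $\delta=h^2\epsilon^{n/2+1}$, so that $\Lambda=N\epsilon^{n/2}\delta^2$. For each fixed bounded $f$,
$$\Pr\Bigl[\max_i|K_Nf(X_i)-K(pf)(X_i)|>\delta\|f\|_\infty\Bigr]\le4Ne^{-c\Lambda}. \tag{9}$$
To see this, normalise $\|f\|_\infty=1$ and condition on $X_i$. The terms $k_\epsilon(X_i,X_j)f(X_j)$ with $j\ne i$ are independent and have mean $K(pf)(X_i)$. Their sizes and variances are $O(\epsilon^{-n/2})$. Omitting the term $j=i$ changes the average by $O(\epsilon^{-n/2}/N)=O(\delta^2/\Lambda)$, which is at most $\delta/2$. Bernstein's inequality and a union bound over $i$ give (9).

We require the following two conditions.

- The deviation in (9) is at most $\delta\|f\|_\infty$ for $f=1$, for $f=q$, and for every $f=qA^jf_s$ with $0\le j\le1/\delta$ and $s\in\delta\sqrt\epsilon\,\mathbb Z\cap[-T,T]$.
- The sample means of $|\zeta|^2$, $|f_t|^2$ and $\tilde u|f_t|^2$ are within $h$ of their expectations.

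The three functions in the second condition are $O(\epsilon^{-n/2})$. By Hoeffding's inequality, that condition fails with probability at most $Ce^{-cNh^2\epsilon^n}\le Ce^{-c\Lambda}$.

Since $h\ge\epsilon^{1/3}$, both $N/\Lambda$ and the number of functions in the first condition are at most $\epsilon^{-C}$. The total failure probability is thus at most $\epsilon^{-C}\Lambda e^{-c\Lambda}$. This is at most $e^{-c\Lambda/2}$ once $\Lambda$ exceeds a large multiple of $\log(1/\epsilon)$. From now on, assume that both conditions hold.

**Step 4: compare the generators.** Pointwise bounds in this step are at the sample points.

We have $K_N1=Kp+O(\delta)$, and so $q_N=q+O(\delta)$. For $f=1$, and for $f=A^jf_s$ with $j,s$ as in Step 3, it follows that
$$K_N(q_Nf)=K_N(qf)+O(\delta\|f\|_\infty)=K(wf)+O(\delta\|f\|_\infty).$$
The case $f=1$ shows that the weights $q_NK_Nq_N$ are bounded above and below. Hence $U_N^s$ is uniformly bounded in $\|\cdot\|_N$. Dividing by the case $f=1$ gives
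$$|(A_N-A)A^jf_s|\le CR\delta\qquad(0\le j\le1/\delta).$$
The bound on $\partial_sf_s$ extends this from the grid to all $|s|\le T$.

Both $A$ and $A_N$ contract the sup norm, and
$$A_N^m-A^m=\sum_{j<m}A_N^{m-1-j}(A_N-A)A^j.$$
Thus $|(A_N^m-A^m)f_s|\le CR\min(m\delta,1)$ for every $m$. By (8),
$$|(\sqrt{L_N}-\sqrt L)f_s|\le\frac{CR}{\sqrt\epsilon}\sum_{m\ge1}m^{-3/2}\min(m\delta,1)\le CR\sqrt{\delta/\epsilon}\le Ch.$$

**Step 5: conclude.** Since $\psi=f_0+h\zeta$, Duhamel's formula on the sample reads
$$U_N^t\psi-f_t=h\,U_N^t\zeta-i\int_0^tU_N^{t-s}(\sqrt{L_N}-\sqrt L)f_s\,ds.$$
Step 3 gives $\|\zeta\|_N\le C$. Therefore $\|U_N^t\psi-f_t\|_N\le Ch$.

We also have $\|f_t-U^t\psi\|\le Ch$. Steps 1 and 3 then give
$$\|f_t\|_N\asymp1,\qquad \frac1N\sum_j\tilde u(X_j)|f_t(X_j)|^2=O(h).$$
By Cauchy–Schwarz, both statements remain true with $U_N^t\psi$ in place of $f_t$. Dividing the second by $\|U_N^t\psi\|_N^2$ proves Theorem 2. ∎

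## 6. Comparison with the original statements

The proofs above are complete. This section checks that the theorems cover the statements in [K].

**Condition (K) is necessary.** The formal definition of a kernel in [K] asks for smoothness only on $(0,\infty)$, although the proofs there use bounded derivatives at $0$. Suppose that $k$ satisfies our other assumptions and that $H$ is pseudodifferential of order two for a single pair $(h,\epsilon)$.

The substitution $z=Z(x,y)(x-y)$ near the diagonal shows that $K$ preserves $C^\infty(M)$, with no need for (K). Off the diagonal, the kernel of $H$ is therefore $k_\epsilon$ times a function that is smooth and nonvanishing on $M\times M$.

The derivatives of order $l$ of the kernel of an operator of order two are $O(|x-y|^{-n-2-l})$ [S, Chapter VI, §4]. Hence $s^lk^{(l)}(s)=O(s^{-n/2-1})$ for every $l$. Since $k$ is bounded, the Landau–Kolmogorov interpolation inequality on $[s,2s]$ gives
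$$s^jk^{(j)}(s)=O\bigl(s^{-(n/2+1)j/l}\bigr)\qquad(j<l).$$
Taking $l$ large gives (K).

**The cut-off propagator.** Theorem 5 of [K] expresses (1) through a generator with compactly supported symbol. Take $Q=\operatorname{Op}(\chi|\xi|)$. Since $Q-Q^*=O_{L^2\to L^2}(h)$, the group $e^{-itQ/h}$ is uniformly bounded for $|t|\le T$. Step 2 of §4 and the middle four lines of Step 3 apply with $Q$ in place of $\tau(H)$. They show that both sides of (1) equal
$$e^{itQ/h}\operatorname{Op}(a)e^{-itQ/h}\psi+O_{L^2}(h).$$

**Shifted Laplacians.** Kumar also allows $L+\gamma$ and $L_N+\gamma$ with $0\le\gamma\le C/h$. Both theorems hold for these operators with the same proofs. The shift adds a constant of size $O(h)$ to $H$. It multiplies the coefficients in (8) by uniformly bounded factors, which are the same for $L$ and $L_N$.

**The probability bound.** Let $\Lambda_0=Nh^{2n+4}\epsilon^{5n/2+4}$. The precise result in [K, Theorem 9 and §6.5] is an error $Ch$ with failure probability at most $e^{-c\Lambda_0}$, in the range $\Lambda_0\gtrsim1$. (The introduction of [K] suppresses the constant $C$ and this range.) In that range
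$$\Lambda=h^{-2n}\epsilon^{-n-2}\Lambda_0\gg\log(1/\epsilon)$$
for small $h$. So Theorem 2 applies and gives a smaller failure probability.

We do not reprove the sup-norm comparison for arbitrary bounded data [K, Theorem 8] or the pointwise results about maxima of the propagated state. Neither correspondence needs them.
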